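\documentclass[12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{\bf Girth and $\lambda$-choosability of graphs:\\ a pigeonhole proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume $\lambda=\{k_1,\ldots,k_q\}$ is a partition of a positive integer. A graph is $\lambda$-choosable if it can be properly coloured from its lists whenever the colours fall into $q$ groups and every list has $k_i$ colours in the $i$th group. Zhu defined an order on partitions and showed that $\lambda$-choosability implies $\lambda'$-choosability exactly when $\lambda\le\lambda'$. Gu and Zhu proved that for $\lambda\not\le\lambda'$ the implication fails even among graphs of arbitrarily large girth. This paper gives a short, self-contained proof of their theorem, using only greedy choices and the pigeonhole principle. The same construction gives, for each $\lambda'$, a single graph of large girth that is $\lambda$-choosable if and only if $\lambda\not\le\lambda'$. This answers a question of Gu and Zhu.
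\end{abstract}

\section{Introduction}

The \emph{girth} of a graph is the length of a shortest cycle in it, and is infinite for a forest. Erd\H{o}s \cite{E} proved that large girth places no bound on the chromatic number. This phenomenon persists under strong sparsity conditions. Kostochka and Ne\v{s}et\v{r}il \cite{KN} found $k$-degenerate graphs of large girth with no proper $k$-colouring, and Alon, Kostochka, Reiniger, West and Zhu \cite{AKRWZ} found sparse bipartite examples for list colouring.

List colouring goes back to Vizing \cite{Viz} and to Erd\H{o}s, Rubin and Taylor \cite{ERT}. An \emph{assignment} $L$ gives each vertex $v$ a list $L(v)$ of colours, and an \emph{$L$-colouring} picks a colour from each list so that the ends of every edge get different colours. A graph is \emph{$k$-choosable} if it has an $L$-colouring whenever all lists have size $k$. Zhu \cite{Zhu} introduced the following scale between colourability and choosability. We write $[q]=\{1,\ldots,q\}$.

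\begin{definition}
Let $\lambda=\{k_1,\ldots,k_q\}$ be a partition of $k$, that is, a multiset of positive integers (its parts) with sum $k$. An assignment $L$ is a $\lambda$-assignment if its colours can be divided into $q$ disjoint groups so that, for each $i\in[q]$, every list contains exactly $k_i$ colours of the $i$th group. A graph is $\lambda$-choosable if it has an $L$-colouring for every $\lambda$-assignment $L$.
\end{definition}

The two ends of the scale are $\{k\}$, which gives $k$-choosability, and $\{1,\ldots,1\}$, which gives $k$-colourability. A partition \emph{refines} another if it arises from it by splitting parts into smaller parts with the same sum.

\begin{definition}
For partitions $\lambda=\{k_1,\ldots,k_q\}$ and $\lambda'$, the relation $\lambda\le\lambda'$ means that $\lambda'$ refines some partition $\{k''_1,\ldots,k''_q\}$ with $k''_i\ge k_i$ for all $i\in[q]$.
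\end{definition}

\begin{theorem}[Zhu \cite{Zhu}]\label{thm-Zhu}
All $\lambda$-choosable graphs are $\lambda'$-choosable if and only if $\lambda\le\lambda'$.
\end{theorem}

The ``if'' part is immediate: merge colour groups and shorten the lists. The subject of this paper is the following strengthening of the ``only if'' part.

\begin{theorem}[Gu and Zhu \cite{GZ}]\label{key}
Let $\lambda$ and $\lambda'$ be partitions with $\lambda\not\le\lambda'$, and let $g$ be a positive integer. Then some $\lambda$-choosable graph of girth at least $g$ is not $\lambda'$-choosable.
\end{theorem}

The proof in \cite{GZ}, which is the only earlier one we know of, removes the short cycles from a random multipartite graph, splits its vertices by a second random experiment, and inserts copies of the graphs of Kostochka and Ne\v{s}et\v{r}il. It then runs a density version of Zhu's argument for Theorem \ref{thm-Zhu}. The proof below needs none of these steps and quotes no theorem. In particular, the Kostochka--Ne\v{s}et\v{r}il result mentioned above, and hence that of Erd\H{o}s, come out of the construction as the case $\lambda=\{k+1\}$, $\lambda'=\{1,\ldots,1\}$ with $k$ parts. A small change gives Theorem \ref{key2}, which answers the question at the end of \cite{GZ}.

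The proof combines several older ideas. Forcing one more colour, by joining new vertices to one vertex in each of several disjoint graphs, is Zykov's construction \cite{Zykov}. Working along a hypergraph with large girth and many edges, where each edge rules out a fixed proportion of the possibilities, is the method of Ne\v{s}et\v{r}il and R\"odl \cite{NR}; see also \cite[Section 3]{AK}. Lemma \ref{lem-base} is a standard greedy argument in the style of Erd\H{o}s and Sachs \cite{ES}. The family of lists and Lemma \ref{lem-list} are adapted from \cite{Zhu}. As in \cite{GZ,Zhu}, $\lambda$-choosability comes from a partition of the vertices into degenerate subgraphs.

\section{Proof of Theorem \ref{key}}

We draw all lists from one finite set $C$ of colours, and build $\lambda$-choosable graphs of girth at least $g$ whose list colourings need more and more colours. Once more than $|C|$ colours are needed, there is no list colouring at all. The girth is controlled by the following auxiliary graph, from which no colouring property is required.

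\begin{lemma}\label{lem-base}
For all positive integers $t,m,g$, there is a bipartite graph $B$ of girth at least $g$, with nonempty parts $X$ and $Z$, such that $|Z|=m|X|$ and every vertex of $Z$ has degree $t$.
\end{lemma}

\begin{proof}
Let $D=2tm$, and start with a set $X$ of $n=2tD^g$ isolated vertices. We add the vertices of $Z$ one at a time, keeping the girth at least $g$ and all degrees at most $D$. While $|Z|<mn$ there are fewer than $tmn=Dn/2$ edges, so more than $n/2=tD^g$ vertices of $X$ have degree less than $D$. At most $1+D+\cdots+D^{g-1}<D^g$ vertices lie at distance less than $g$ from any one vertex. Hence we can greedily choose $t$ vertices of $X$, of degree less than $D$, at pairwise distance at least $g$. Join a new vertex to them.
\end{proof}

Fix $g$ and partitions $\lambda=\{k_1,\ldots,k_q\}$ and $\lambda'=\{k'_1,\ldots,k'_p\}$ with $\lambda\not\le\lambda'$. Let $C$ be the union of disjoint sets $C_1,\ldots,C_p$ with $|C_j|=qk'_j$, and let
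$$\mathcal{L}=\{S\subseteq C: |S\cap C_j|=k'_j \text{ for all } j\in[p]\}.$$
Any assignment of lists from $\mathcal{L}$ is a $\lambda'$-assignment.

\begin{lemma}\label{lem-list}
For every map $\tau:C\to[q]$, there are $S\in\mathcal{L}$ and $i\in[q]$ such that $|S\cap\tau^{-1}(i)|<k_i$.
\end{lemma}

\begin{proof}
By the pigeonhole principle, each $C_j$ has a $k'_j$-subset $S_j$ on which $\tau$ is constant. Let $S=S_1\cup\cdots\cup S_p$ and $k''_i=|S\cap\tau^{-1}(i)|$. If $k''_i\ge k_i$ for all $i$, then $\{k''_1,\ldots,k''_q\}$ is a partition, and $\lambda'$ refines it because each $S_j$ lies in a single set $\tau^{-1}(i)$. This contradicts $\lambda\not\le\lambda'$.
\end{proof}

A \emph{good graph} is a graph of girth at least $g$, together with a list $L(v)\in\mathcal{L}$ and a \emph{type} in $[q]$ for each vertex $v$, and an ordering of the vertices, such that
\begin{equation}\label{eq-good}
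\text{each vertex of type $i$ has fewer than $k_i$ earlier neighbours of type $i$.}
\end{equation}
A good graph is $\lambda$-choosable. Indeed, given any $\lambda$-assignment, colour the vertices in order, using the $i$th colour group on the vertices of type $i$. By \eqref{eq-good}, a colour is always available.

\begin{lemma}\label{lem-main}
For every positive integer $t$, there is a good graph that has no $L$-colouring with fewer than $t$ colours.
\end{lemma}

\begin{proof}
For $t=1$, take a single vertex. Assume $F$ is such a graph for $t$; we construct one for $t+1$. Let $c=|C|^{|V(F)|}$, so that $F$ has at most $c$ $L$-colourings, and choose a positive integer $m$ with
$$c\,(1-c^{-t})^m<1.$$
Take $B$, $X$ and $Z$ from Lemma \ref{lem-base}, and let $n=|X|$. Let $G_0$ be the disjoint union of copies $F_x$ of $F$, one for each $x\in X$, with the lists and types of $F$.

Call an $L$-colouring of $G_0$ \emph{tight} if it uses exactly $t$ colours. There are at most $c^n$ tight colourings. By the choice of $F$, a tight colouring uses all of its $t$ colours on every copy $F_x$. Say that a vertex $z$ added to $G_0$ \emph{blocks} a tight colouring $\phi$ if every colour of $L(z)$ used by $\phi$ appears on a neighbour of $z$. In that case $\phi$ can be extended to $z$ only by using a new colour.

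\begin{claim}\label{claim-block}
Let $z\in Z$, and let $\Phi$ be a nonempty set of tight colourings. We can give $z$ a list in $\mathcal{L}$, a type $i$ and neighbours in $G_0$ so that
\begin{itemize}
\item[(a)] $z$ has at most one neighbour in each $F_x$, and has none there unless $xz\in E(B)$;
\item[(b)] $z$ has fewer than $k_i$ neighbours of type $i$;
\item[(c)] $z$ blocks at least $c^{-t}|\Phi|$ members of $\Phi$.
\end{itemize}
\end{claim}

\begin{proof}
Consider the $t$ copies $F_x$ with $xz\in E(B)$. By the pigeonhole principle, there is a set $\Psi\subseteq\Phi$ of at least $c^{-t}|\Phi|$ colourings that agree with one another on all these copies. Being tight, the members of $\Psi$ all use the same set $U$ of $t$ colours, and use all of $U$ on each copy. So we can choose vertices $w_a$ $(a\in U)$, one from each of the $t$ copies, such that every member of $\Psi$ gives $w_a$ the colour $a$.

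Let $\tau(a)$ be the type of $w_a$ for $a\in U$, extend $\tau$ to $C$ arbitrarily, and take $S$ and $i$ from Lemma \ref{lem-list}. Give $z$ the list $S$ and the type $i$, and join it to $w_a$ for each $a\in S\cap U$. Then (a) holds, $z$ has at most $|S\cap\tau^{-1}(i)|<k_i$ neighbours of type $i$, and $z$ blocks every member of $\Psi$.
\end{proof}

Add the vertices of $Z$ to $G_0$ one at a time, each time applying Claim \ref{claim-block} to the set of tight colourings not yet blocked, and stop when this set is empty. This happens after at most $|Z|=mn$ steps, by (c) and the inequality
$$c^n(1-c^{-t})^{mn}<1.$$
Let $G$ be the resulting graph. An $L$-colouring of $G$ with at most $t$ colours would restrict to a tight colouring of $G_0$, and a vertex blocking that colouring would carry a further colour. So no such $L$-colouring exists.

It remains to check that $G$ is good. Order the copies of $F$ one after another, and put the new vertices last. Then \eqref{eq-good} holds by (b). A cycle with no vertex in $Z$ lies in one copy of $F$, and so has length at least $g$. Let $Q$ be a cycle through some $z\in Z$. By (a), the two neighbours of $z$ on $Q$ lie in different copies $F_x$ and $F_y$, and shrinking every copy to a single vertex turns the path $Q-z$ into a walk from $x$ to $y$ in $B-z$. This walk contains a path from $x$ to $y$, which forms with $z$ a cycle of $B$ no longer than $Q$. Hence $Q$ has length at least $g$.
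\end{proof}

Now apply Lemma \ref{lem-main} with $t=|C|+1$. The graph obtained is good, so it has girth at least $g$ and is $\lambda$-choosable. Its $\lambda'$-assignment $L$ involves at most $|C|$ colours, so it has no $L$-colouring. This proves Theorem \ref{key}. \qed

\bigskip

Gu and Zhu \cite[Question 1]{GZ} asked whether, given finitely many partitions $\lambda\not\le\lambda'$, one graph can be $\lambda$-choosable for all of them without being $\lambda'$-choosable, and if so, whether it can have large girth. The list $S$ in Lemma \ref{lem-list} is chosen without looking at the numbers $k_i$, and this gives a positive answer to both questions.

\begin{theorem}\label{key2}
For every partition $\lambda'$ and every positive integer $g$, there is a graph $G$ of girth at least $g$ such that, for every partition $\lambda$, the graph $G$ is $\lambda$-choosable if and only if $\lambda\not\le\lambda'$.
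\end{theorem}

\begin{proof}
Assume $\lambda'=\{k'_1,\ldots,k'_p\}$ is a partition of $k'$. Let $\lambda_1,\ldots,\lambda_r$ be all the partitions $\lambda\not\le\lambda'$ with sum at most $k'+1$, and write $\lambda_h=\{k_{h,1},\ldots,k_{h,q_h}\}$. One of them is $\{k'+1\}$, and a $(k'+1)$-choosable graph is $\lambda$-choosable whenever the sum of $\lambda$ exceeds $k'$. So, by the easy part of Theorem \ref{thm-Zhu}, it suffices to find a graph of girth at least $g$ that is $\lambda_h$-choosable for every $h\in[r]$ and is not $\lambda'$-choosable.

Repeat the construction with types in $T=[q_1]\times\cdots\times[q_r]$ and with $|C_j|=|T|k'_j$. In the definition of a good graph, require for each $h$ that \eqref{eq-good} holds for $\lambda_h$ and the $h$th coordinates of the types. A good graph is then $\lambda_h$-choosable for every $h$.

Given $\tau=(\tau_1,\ldots,\tau_r):C\to T$, choose a $k'_j$-subset $S_j$ of each $C_j$ on which $\tau$ is constant, and let $S=S_1\cup\cdots\cup S_p$. Each $\tau_h$ is constant on each $S_j$, so the proof of Lemma \ref{lem-list} gives an index $i_h\in[q_h]$ with $|S\cap\tau_h^{-1}(i_h)|<k_{h,i_h}$. In Claim \ref{claim-block}, give $z$ the list $S$ and the type $(i_1,\ldots,i_r)$. Then (b), and hence \eqref{eq-good}, holds in every coordinate. The rest of the proof of Lemma \ref{lem-main} does not involve types, and $t=|C|+1$ gives the required graph.
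\end{proof}

A graph is $\lambda$-choosable exactly when all its components are. So, for any partitions $\lambda'_1,\ldots,\lambda'_s$, a disjoint union of graphs from Theorem \ref{key2} has girth at least $g$ and is $\lambda$-choosable exactly when $\lambda\not\le\lambda'_j$ for all $j\in[s]$. This includes the extension of Theorem \ref{key} to several partitions $\lambda'$ given in \cite{GZ}.

The graphs constructed here are very large, since each step of the induction exponentiates the number of vertices. The method therefore does not settle the following.

\begin{question}
For fixed $\lambda'$, can the graph in Theorem \ref{key2} be chosen with $2^{O(g)}$ vertices?
\end{question}

\end{document}
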